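\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathrm E}
\newcommand{\Var}{\mathrm{Var}}

\title{A short proof of the J\"ager-Skutella bound for stochastic parallel machine scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Weighted Shortest Expected Processing Time (WSEPT) rule is the standard list policy for minimizing the expected weighted sum of completion times on $m$ identical machines. J\"ager and Skutella (2018) bounded its performance ratio by the smaller of two expressions, one of which depends on~$m$. They obtain the two expressions from different chains of instance transformations. A recent shorter proof by von Aspern, Schulz, and Vairo covers the machine-independent one. We derive both from a single inequality for list schedules. Its proof transforms no instance and uses no relaxation. It rests on the fact that a function that is convex in each variable attains its maximum over a box at a vertex. The tight bounds for deterministic jobs, including that of Kawaguchi and Kyan, are special cases.
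\end{abstract}

\section{Introduction}

In the problem $P||\sum w_jC_j$ we are given $m$ identical machines and jobs $1,\dotsc,n$ with processing times~$p_j$ and weights~$w_j>0$. A feasible schedule assigns to each job a machine and a starting time $S_j\ge0$ so that jobs on the same machine do not overlap. Job~$j$ completes at time $C_j=S_j+p_j$, and the cost to be minimized is $\sum_j w_jC_j$. The \emph{load} of a machine is the total processing time of its jobs.

\paragraph{The WSPT Rule.}
A \emph{list schedule} takes the jobs in a given order and appends each of them, without idle time, to a machine of currently smallest load. The Weighted Shortest Processing Time (WSPT) rule uses an order of non-increasing $w_j/p_j$, with ties broken arbitrarily. Smith~\cite{Smi56} proved it optimal for one machine. Kawaguchi and Kyan~\cite{KK86} showed that its worst-case ratio over all~$m$ is $\frac12(1+\sqrt2)$.

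\paragraph{Stochastic Scheduling and the WSEPT Rule.}
In the stochastic problem the $p_j$ are independent non-negative random variables with means $\mu_j>0$ and $\Var[p_j]\le\Delta\mu_j^2$. One seeks a non-anticipative policy of minimum expected cost; see M\"ohring, Radermacher, and Weiss~\cite{MRW84} for the formal model. Such a policy starts a job without knowing its duration, so $S_j$ and $p_j$ are independent for each~$j$. This standard fact is the only property of policies that we need.

The WSEPT rule is list scheduling by non-increasing $w_j/\mu_j$. Improving on M\"ohring, Schulz, and Uetz~\cite{MSU99}, J\"ager and Skutella~\cite{JS18} proved that, for all $m\ge1$ and $\Delta\ge0$, it has performance ratio
\begin{equation}\label{eq:main}
1+\frac12\min\left\{\frac{\sqrt{(2m-k_m)k_m}-k_m}{m},\ \frac{1}{1+\min\{2,\sqrt{2+2\Delta}\}}\right\}(1+\Delta)
\end{equation}
against every non-anticipative policy. Here $k_m$ denotes the integer closest to $(1-1/\sqrt2)m$.

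\paragraph{Proofs from the Literature.}
The difficulty in~\eqref{eq:main} lies in two tight bounds for deterministic jobs. Building on Schwiegelshohn's proof~\cite{Sch11} of the Kawaguchi-Kyan bound, J\"ager and Skutella first split jobs and classify them as short, medium, or long. For the second term of the minimum they then equalize all non-short jobs, which changes the number of machines, and maximize two rational functions. For the first term they need two other transformations, related to those of Kalaitzis, Svensson, and Tarnawski~\cite{KST17}, and a maximization in three variables.

Further proofs of the Kawaguchi-Kyan bound have been given by Kashaev~\cite{Kas26} and by Feng, Hu, and Li~\cite{FHL26}, using semidefinite and convex relaxations, and by Ayalon and Cohen~\cite{AC26}, using a certificate of two scalar inequalities. The work closest to ours is by von Aspern, Schulz, and Vairo~\cite{ASV26}, who obtain the second term of~\eqref{eq:main} without instance transformations. They introduce a water-filling relaxation, prove its validity by an exchange argument, estimate it with a multiplier tuned to~$\Delta$, and verify a piecewise quadratic inequality for each machine. Their method also bounds the gap of a linear program and, for $\Delta>1$, gives a better guarantee of order~$\sqrt\Delta$; we do not reprove these additional results. Their bounds do not depend on~$m$. For the first term of~\eqref{eq:main} we know of no proof besides the original one.

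\paragraph{Contribution and Outline.}
We prove~\eqref{eq:main} in full, with one argument for both terms. Cut the list schedule at its smallest machine load, and let $x_i$ be the amount of work beyond the cut that a competing schedule places on machine~$i$. The cost of the list schedule is bounded by a function that is convex in each~$x_i$. We may therefore assume that each $x_i$ is either zero or the entire load of that machine. What remains is a quadratic form in two variables.
\begin{itemize}
\item This step replaces the four transformations in \cite[Lemmas~2--5]{JS18} and the multivariate maximizations that follow them. Jobs need not be classified.
\item In comparison with~\cite{ASV26}, there is no relaxation, exchange argument, multiplier, or case distinction.
\item The dependence on $m$ needs no further scheduling argument. It appears because the number of non-zero $x_i$ is an integer.
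\end{itemize}

The other ingredients are known. Expressing the cost through squared loads goes back to Eastman, Even, and Isaacs~\cite{EEI64}. The cut at the smallest load occurs in~\cite{Sch11,JS18}, and Ayalon and Cohen~\cite{AC26} also follow the pieces beyond the cut into an optimal schedule.

Section~\ref{sec:wsept} gives the short, known reduction from WSEPT to an inequality for list schedules. Section~\ref{sec:alpha} proves this inequality and deduces the second term of~\eqref{eq:main}. Section~\ref{sec:fixed} deduces the first term.

\section{Performance of the WSEPT rule from an inequality for list schedules}\label{sec:wsept}

For $\alpha\in[0,1]$, the \emph{$\alpha$-point} of job~$j$ is $C_j(\alpha)\coloneqq S_j+\alpha p_j$. Consider deterministic jobs with $p_j\ge0$. Let $S_j$ be their starting times in a list schedule and $S_j^*$ those in an arbitrary feasible schedule, called the \emph{competing} schedule. The inequality we are after is
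\begin{equation}\label{eq:list}
\sum_j p_jS_j\le(1+\beta)\sum_j p_jS_j^*+\alpha\beta\sum_j p_j^2 .
\end{equation}
It can be rewritten as $\sum_jp_jC_j(\alpha)\le(1+\beta)\sum_jp_jC_j^*(\alpha)$. Jobs of length zero may be discarded, since they contribute nothing and delay no other job. Thus~\eqref{eq:list} says that WSPT has ratio $1+\beta$ for the objective $\sum_j w_jC_j(\alpha)$ when $w_j=p_j$.

\begin{theorem}\label{thm:transfer}
Let $\alpha\in[0,1]$ and $\beta\ge0$, and suppose that \eqref{eq:list} always holds on $m$ machines. Then, on $m$ machines, WSEPT has performance ratio
\begin{align*}
&1+\beta\max\{1,\alpha(1+\Delta)\}&&\text{for the objective }\textstyle\E[\sum_j w_jC_j],\\
&1+\beta(1+\Delta)&&\text{for the objective }\textstyle\E[\sum_j w_jC_j(\alpha)].
\end{align*}
In particular, WSPT has performance ratio $1+\beta$ for $P||\sum w_jC_j(\alpha)$.
\end{theorem}

This contains Theorems~1 and~2 of~\cite{JS18}, where the idea of weighting each job by its realized duration originates. We combine it with the usual summation over prefixes of the list~\cite{Sch11}, much as in \cite[Lemma~4]{ASV26}.

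\begin{proof}
Number the jobs in WSEPT order, and put $\rho_j\coloneqq w_j/\mu_j$ and $\rho_{n+1}\coloneqq0$. Let $S_j$ and $S_j^*$ be the starting times under WSEPT and under any non-anticipative policy. For each $h\le n$ and each realization, WSEPT produces a list schedule of the jobs $1,\dotsc,h$, so \eqref{eq:list} applies to these jobs. Since $p_j$ is independent of $S_j$ and of $S_j^*$, and $\E[p_j^2]\le(1+\Delta)\mu_j^2$, taking expectations gives
\[
\sum_{j\le h}\mu_j\E[S_j]\le\sum_{j\le h}\mu_j\bigl((1+\beta)\E[S_j^*]+\alpha\beta(1+\Delta)\mu_j\bigr).
\]
Multiply by $\rho_h-\rho_{h+1}\ge0$ and sum over~$h$. As $\mu_j\sum_{h\ge j}(\rho_h-\rho_{h+1})=w_j$, we get
\[
\sum_j w_j\E[S_j]\le\sum_j w_j\bigl((1+\beta)\E[S_j^*]+\alpha\beta(1+\Delta)\mu_j\bigr).
\]
Adding $\sum_jw_j\mu_j$ to both sides yields the first ratio, and adding $\alpha\sum_jw_j\mu_j$ instead yields the second. The claim on WSPT is the case $\Delta=0$.
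\end{proof}

\section{Exact performance of WSPT for the weighted sum of \texorpdfstring{$\alpha$}{alpha}-points}\label{sec:alpha}

For $\alpha\in[\frac12,1]$, let $\beta_m(\alpha)$ be the smallest $\beta\ge0$ such that
\begin{equation}\label{eq:condition}
2\alpha\beta(\beta+s)\ge s(1-s)\qquad\text{for all }s\in\bigl\{0,\tfrac1m,\tfrac2m,\dotsc,1\bigr\}.
\end{equation}
Solving for $\beta$ gives
\begin{equation}\label{eq:beta}
\beta_m(\alpha)=\max_{s\in\{0,1/m,\dotsc,1\}}\ \tfrac12\Bigl(\sqrt{s^2+2s(1-s)/\alpha}-s\Bigr).
\end{equation}
The value $\beta=1-\frac1m$ satisfies~\eqref{eq:condition}, because then $2\alpha\beta\ge1-s$ for all $s\ge\frac1m$. Hence $\beta_m(\alpha)\le1-\frac1m$.

\begin{theorem}\label{thm:wspt}
For all $m\ge1$ and $\alpha\in[\frac12,1]$, inequality~\eqref{eq:list} holds on $m$ machines with $\beta=\beta_m(\alpha)$. The resulting performance ratio $1+\beta_m(\alpha)$ of WSPT for $P||\sum w_jC_j(\alpha)$ is tight.
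\end{theorem}

We first prove the inequality, which is all that~\eqref{eq:main} requires. Its equality case then provides the worst-case instances.

\begin{proof}[Proof of the inequality]
Put $c\coloneqq(2\alpha-1)\beta$, so that $0\le c\le1-\frac1m$. Let $M_i$ and $y_i$ be the loads of machine~$i$ in the list schedule and in the competing schedule. The starting time of a job is at least the total length of the earlier jobs on its machine, with equality in the list schedule. Expanding the squares therefore gives
\[
\sum_iM_i^2=\sum_j(2p_jS_j+p_j^2)\qquad\text{and}\qquad\sum_iy_i^2\le\sum_j(2p_jS_j^*+p_j^2).
\]
Since $\beta+c=2\alpha\beta$, it suffices to show that
\begin{equation}\label{eq:loads}
\sum_iM_i^2-c\sum_jp_j^2\le(1+\beta)\sum_iy_i^2 .
\end{equation}

Let $T\coloneqq\min_iM_i$, and let $r_j\coloneqq\max\{0,S_j+p_j-T\}$ be the part of job~$j$ that the list schedule processes after time~$T$. No job starts after~$T$ in this schedule. Hence $r_j\le p_j$, and the positive $r_j$ are precisely the positive differences $M_i-T$. With $P\coloneqq\sum_jp_j=\sum_iy_i$ and $R\coloneqq\sum_jr_j=P-mT$, we obtain
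\[
\sum_iM_i^2=mT^2+2TR+\sum_jr_j^2=\frac{P^2-R^2}{m}+\sum_jr_j^2 .
\]
Let $x_i$ be the sum of the $r_j$ over the jobs on machine~$i$ of the \emph{competing} schedule. Then $0\le x_i\le y_i$ and $\sum_ix_i=R$. Moreover,
\[
\sum_jr_j^2-c\sum_jp_j^2\le(1-c)\sum_jr_j^2\le(1-c)\sum_ix_i^2 .
\]
So the left-hand side of~\eqref{eq:loads} is at most
\[
F(x)\coloneqq\frac{P^2-(\sum_ix_i)^2}{m}+(1-c)\sum_ix_i^2 .
\]

Keep $y$ and $P$ fixed, and view $F$ as a function on the box $\prod_i[0,y_i]$. It is convex in each single variable, because $x_i^2$ has coefficient $1-c-\frac1m\ge0$. We can thus move the coordinates, one after another, to an end of their intervals without decreasing~$F$. It remains to bound $F$ at a vertex, say $x_i=y_i$ for $i\in K$ and $x_i=0$ for $i\notin K$.

Let $s\coloneqq|K|/m$, and let $a$ and $b$ be the averages of the $y_i$ over $K$ and over its complement, an empty average being~$0$. Then $\sum_ix_i=msa$ and $P=msa+m(1-s)b$. As a mean of squares is at least the square of the mean,
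\begin{align*}
(1+\beta)\sum_iy_i^2-F(x)
&=2\alpha\beta\sum_{i\in K}y_i^2+(1+\beta)\sum_{i\notin K}y_i^2\\
&\qquad-m\bigl(2s(1-s)ab+(1-s)^2b^2\bigr)\\
&\ge m\bigl(2\alpha\beta s\,a^2+(1-s)(\beta+s)\,b^2-2s(1-s)\,ab\bigr).
\end{align*}
In the last bracket the coefficients of $a^2$ and $b^2$ are non-negative, and by~\eqref{eq:condition} their product is at least $s^2(1-s)^2$. So the bracket is non-negative by the inequality of arithmetic and geometric means. This proves~\eqref{eq:loads}.
\end{proof}

\begin{proof}[Proof of tightness]
The instances have the form known from~\cite{KK86,JS18}. For $m=1$ the ratio is~$1$, so let $m\ge2$. Then $\beta=\beta_m(\alpha)>0$, and \eqref{eq:condition} holds with equality for some $s=k/m$ with $0<k<m$. List $m(m-k)N$ equal jobs of total length~$m$, followed by $k$ jobs of length $a\coloneqq1/(2\alpha\beta)$, and let $w_j=p_j$. WSPT starts the last $k$ jobs at time~$1$. A competing schedule gives each of them its own machine and spreads the other jobs evenly over the remaining machines. For $N\to\infty$ the two objective values, divided by~$m$, tend to
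\[
W=\frac12+sa+\alpha sa^2\qquad\text{and}\qquad W^*=\frac1{2(1-s)}+\alpha sa^2 .
\]
By the choice of $a$ and $s$,
\[
W-(1+\beta)W^*=\frac{s}{4\alpha\beta}-\frac{\beta+s}{2(1-s)}=0.\qedhere
\]
\end{proof}

Requiring~\eqref{eq:condition} for all real $s$ removes the dependence on~$m$. This gives Theorem~4 of~\cite{JS18} and the second term of~\eqref{eq:main}.

\begin{corollary}\label{cor:free}
For $\alpha\in[\frac12,1]$, the worst-case ratio of WSPT for $P||\sum w_jC_j(\alpha)$ over all $m$ is $1+1/(2\alpha+\sqrt{8\alpha})$. For the objective $\E[\sum_jw_jC_j]$, WSEPT has performance ratio
\[
1+\frac12\cdot\frac{1+\Delta}{1+\min\{2,\sqrt{2+2\Delta}\}} .
\]
\end{corollary}

\begin{proof}
For $\beta=1/(2\alpha+\sqrt{8\alpha})$ we have $1-2\alpha\beta=2\sqrt{2\alpha}\,\beta$, and therefore
\[
2\alpha\beta(\beta+s)-s(1-s)=\bigl(s-\sqrt{2\alpha}\,\beta\bigr)^2\ge0 .
\]
Hence $\beta_m(\alpha)\le\beta$ for all~$m$. The square vanishes at $s=\sqrt{2\alpha}\,\beta\in(0,1)$, so the continuous function maximized in~\eqref{eq:beta} equals $\beta$ there. Thus $\beta_m(\alpha)\to\beta$ as $m\to\infty$, and the first claim follows from Theorem~\ref{thm:wspt}.

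Now choose $\alpha=\max\{\frac12,\frac1{1+\Delta}\}$. Then $\alpha(1+\Delta)\ge1$, and Theorem~\ref{thm:transfer} gives the ratio
\[
1+\alpha\beta(1+\Delta)=1+\frac12\cdot\frac{1+\Delta}{1+\sqrt{2/\alpha}},
\]
where $\sqrt{2/\alpha}=\min\{2,\sqrt{2+2\Delta}\}$.
\end{proof}

For $\alpha=1$ the first claim is the Kawaguchi-Kyan bound, which Theorem~\ref{thm:transfer} turns into the ratio $1+\frac12(\sqrt2-1)(1+\Delta)$ for WSEPT.

\section{Performance for a fixed number of machines}\label{sec:fixed}

Theorem~\ref{thm:wspt} already gives the exact ratio of WSPT for every~$m$. To bring it into the form of \cite[Theorem~5]{JS18}, we only have to locate the maximum in~\eqref{eq:beta} for $\alpha=1$.

\begin{corollary}\label{cor:fixed}
For every $m\ge1$,
\[
\beta_m(1)=\frac{\sqrt{(2m-k_m)k_m}-k_m}{2m}.
\]
On $m$ machines, WSPT has the tight performance ratio $1+\beta_m(1)$ for $P||\sum w_jC_j$, and WSEPT has performance ratio $1+\beta_m(1)(1+\Delta)$ for the objective $\E[\sum_jw_jC_j]$.
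\end{corollary}

\begin{proof}
By Theorems~\ref{thm:transfer} and~\ref{thm:wspt}, only the formula needs proof. Substituting $s=1-\ell/m$ in~\eqref{eq:beta} shows that $m(1+2\beta_m(1))$ is the maximum of $\ell+\sqrt{m^2-\ell^2}$ over $\ell\in\{0,\dotsc,m\}$. Since
\begin{equation}\label{eq:square}
\bigl(\ell+\sqrt{m^2-\ell^2}\bigr)^2=m^2+\sqrt{m^4-(2\ell^2-m^2)^2},
\end{equation}
the maximum is attained when $\ell^2$ is a square closest to $m^2/2$. Take $\ell=m-k_m\ge1$, the integer closest to $m/\sqrt2$. Squaring $\ell-\frac12<m/\sqrt2<\ell+\frac12$ gives $2\ell^2-2\ell+\frac12<m^2<2\ell^2+2\ell+\frac12$. As $m^2$ is an integer,
\[
(\ell-1)^2+\ell^2\le m^2\le\ell^2+(\ell+1)^2 .
\]
So neither neighboring square is closer to $m^2/2$ than $\ell^2$, and $s=k_m/m$ attains the maximum in~\eqref{eq:beta}.
\end{proof}

Corollaries~\ref{cor:free} and~\ref{cor:fixed} together prove~\eqref{eq:main}. Since $2\ell^2-m^2=O(m)$ for $\ell=m-k_m$, identity~\eqref{eq:square} also gives the rate $1+\beta_m(1)=\frac12(1+\sqrt2)-O(1/m^2)$ stated in~\cite{JS18}.

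\begin{remark}
One can fix $m$ and optimize $\alpha$ at the same time, and the result may be smaller than~\eqref{eq:main}. For $m=2$ and $\Delta=1$, Theorems~\ref{thm:transfer} and~\ref{thm:wspt} with $\alpha=\frac12$ give the ratio $\frac14(3+\sqrt5)<1.31$ instead of~$\frac43$. The case $\alpha=\frac12$ of Theorem~\ref{thm:wspt} concerns the sum of squared loads, for which the bound $\frac43$ and the dependence on~$m$ were found by Avidor, Azar, and Sgall~\cite{AAS01}.
\end{remark}

\section{Open problem}

For $\Delta>1$ the natural choice in Theorem~\ref{thm:transfer} is $\alpha=1/(1+\Delta)<\frac12$. In this range $c$ is negative, so $p_j$ can no longer be replaced by $r_j$ in the proof of Theorem~\ref{thm:wspt}. Von Aspern et al.~\cite{ASV26} prove an inequality of type~\eqref{eq:list} for these $\alpha$ by a separate argument. We do not know the smallest admissible $\beta$ for given $m$ and $\alpha<\frac12$, nor whether a vertex argument determines it.

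\end{document}
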